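\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Hyperbolic points of symplectomorphisms with arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed strictly monotone symplectic manifold whose quantum parameter is a sum of quantum products of rational classes of positive even degree. We show that a symplectomorphism isotopic to the identity with a contractible hyperbolic periodic orbit has infinitely many periodic points. No condition is placed on the flux or on the size of the minimal Chern number. If $\pi_1(M)$ is virtually polycyclic, or if $c_1(M)$ is divisible by the minimal Chern number, the same holds for every symplectomorphism and every hyperbolic periodic point. Quadric fibrations over a torus show that the hypothesis on quantum cohomology cannot be dropped.

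The proof replaces the recurrence of action values by an estimate for the quantum connection on $\Z/p$-equivariant Floer cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the Main Result}

\subsection{Introduction}
This paper shows that, on a class of closed monotone symplectic manifolds, one hyperbolic periodic point of a symplectomorphism forces infinitely many periodic points, whatever the flux.

The first theorem of this kind in higher dimensions is due to Ginzburg and G\"urel \cite{GG2}. It concerns Hamiltonian diffeomorphisms of a monotone manifold $M^{2n}$ with minimal Chern number $N\geq n/2+1$ and a suitable relation in quantum homology. Bator\'eo \cite{Ba1} extended it to symplectomorphisms isotopic to the identity with a contractible hyperbolic orbit. Her theorem keeps the bound on $N$. It also requires the periods of the flux to form a discrete group commensurable with $\langle[\omega],\pi_2(M)\rangle$. Non-contractible orbits are treated in \cite{Ba2}, again under a condition on the flux. For Hamiltonian diffeomorphisms of $\CP^n$, hyperbolicity was weakened in \cite{GG3,Al}.

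These results belong to the circle of the Hofer--Zehnder conjecture, according to which a superfluous fixed point should force infinitely many periodic points. For progress in the Hamiltonian case, see \cite{Sh,AL,BSWX}. For non-zero flux on surfaces and on Calabi--Yau manifolds, see \cite{Ba3,ABF1,ABF2}. As far as we know, neither the flux condition nor the bound on $N$ in \cite{Ba1} has been removed before. We remove both.

\subsection{Existence of Infinitely Many Periodic Orbits (Main Theorem)}
Let $(M^{2n},\omega)$ be closed, connected and \emph{strictly monotone}: on $\pi_2(M)$, the class $[\omega]$ is a positive multiple of $c_1\neq0$. Let $N$ be the minimal Chern number, and let $q$ be the quantum parameter, of cohomological degree $2N$.

\begin{Theorem}[Main Theorem]\label{main}
Suppose that
\begin{equation}\label{Q}
q=a_1*b_1+\dots+a_l*b_l
\end{equation}
in the quantum cohomology of $M$, for some classes $a_i,b_i\in H^*(M;\Q)$ of positive even degree. Let $\phi$ be a symplectomorphism of $M$ with a hyperbolic periodic point $x$. Assume one of the following:
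\begin{itemize}
\item[(a)] $\phi\in\Symp_0(M,\omega)$, and the orbit of $x$ under some symplectic isotopy generating $\phi$ is contractible;
\item[(b)] $\pi_1(M)$ is virtually polycyclic, for instance finite or abelian;
\item[(c)] $c_1(M)$ is divisible by $N$ in $H^2(M;\Z)$.
\end{itemize}
Then $\phi$ has infinitely many periodic points. In case \textup{(a)}, infinitely many of them have contractible orbits.
\end{Theorem}

For $l=1$, relation \eqref{Q} is Poincar\'e dual to the hypothesis $\beta*\alpha=\mathfrak q[M]$ of \cite{Ba1}. In cases (b) and (c), $\phi$ need not be isotopic to the identity.

\begin{Remark}\label{general}
We use only two consequences of hyperbolicity: the orbit of $x$ is isolated as an invariant set, and the rational local Floer homology of each of its iterates is non-zero. The theorem holds for every periodic point with these properties. Assumptions (a)--(c) enter only through Lemma~\ref{tori}. We do not know whether they can be omitted altogether.
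\end{Remark}

\begin{Example}
Relation \eqref{Q} holds on $\CP^n$. It holds on every complex Grassmannian, where the top Chern classes of the tautological and quotient bundles multiply to $\pm q$; see \cite{MS}. It holds on the monotone manifolds of complete flags, where $N=2$, by the quadratic relation of \cite{GK}. It passes from $M$ to $M\times P$ for a closed symplectically aspherical $P$ of any dimension. In particular, for all $n\geq 1$ and $m\geq0$, every symplectomorphism of $\CP^n\times\mathbb T^{2m}$ with a hyperbolic periodic point has infinitely many periodic points.
\end{Example}

The proofs in \cite{GG2,Ba1} select an iterate whose action values are all close to a discrete group. No such iterate exists when the periods of the flux are dense. We control only the mean indices. For a large prime $p$, this control bounds the degree of the matrix of the quantum connection on $\Z/p$-equivariant Floer cohomology. The quantum Steenrod operations of $a_i$ and $b_i$ are flat for this connection. An estimate for flat sections then shows that \eqref{Q} cannot divide the area of a minimal sphere into two substantial parts. The crossing energy of a hyperbolic point forces such a division.

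The equivariant product we use is due to Seidel \cite{Se1} and Shelukhin--Zhao \cite{SZ}, and Proposition~\ref{smith} is a variant of the Smith inequality of \cite{Sh}. The connection and its relation to Steenrod operations are adapted from Seidel \cite{Se2} and Seidel--Wilkins \cite{SW}. For the $p$-curvature of the quantum connection, see \cite{Ch,Se3}.

Our argument needs large primes, whereas \cite{Ba1} works over $\Z_2$. The following supplement has a short proof and covers the theorem of \cite{Ba1} with its original coefficients.

\begin{Proposition}\label{anyfield}
In case \textup{(a)}, suppose that the periods of the flux form a discrete group. Then $\phi$ has infinitely many periodic points provided \eqref{Q} holds over some field, with classes of any positive degrees.
\end{Proposition}

Relation \eqref{Q} cannot be replaced by uniruledness, even when $N\geq n/2+1$.

\begin{Proposition}\label{sharp}
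For every $n\geq3$ there is a strictly monotone projective manifold $M^{2n}$, covered by lines and with $N=n-1$, which carries a symplectic flow whose time-one map has exactly $3(n+1)$ periodic points. All of them are hyperbolic rest points of the flow.
\end{Proposition}

\section{Preliminaries}

\subsection{Symplectic manifolds and coefficients}
Rescale $\omega$ so that $[\omega]=c_1$ on $\pi_2(M)$. We may assume that $|a_i|+|b_i|=2N$ in \eqref{Q}. Thus $N\geq2$ and $|a_i|,|b_i|\leq 2N-2$. Except in Section~\ref{props}, the ground field is $\F_p$, where $p>N$ is a prime so large that \eqref{Q} reduces modulo $p$.

Let $\Lambda$ be the ring of series $\sum c_iT^{E_i}$ with $0\leq E_i\to\infty$, and put $\Lambda_L=\Lambda/T^L$. The \emph{length} of $\bigoplus\Lambda/T^{L_i}$ is $\sum L_i$. It is additive in exact sequences of finitely presented torsion modules. We adjoin a variable $z$ of degree $2$ and set
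\[
q=T^Nz^N,\qquad \delta=z\,\frac{d}{dz}.
\]

\subsection{Symplectomorphisms}\label{symp}
The mapping torus $M_f\to S^1$ of a symplectomorphism $f$ is a flat bundle with fiber $M$. It carries a closed two-form $\Omega$ induced by $\omega$. We write $\det$ for the complex determinant of its vertical tangent bundle. Fixed points of $f$ are identified with flat sections.

If $\phi^k(x)=x$, let $\LL_k$ be the component containing $x$ of the space of sections of $M_{\phi^k}$. A loop in $\LL_k$ is a torus in $M_{\phi^k}$. Its \emph{Chern number} is the degree of $\det$ on this torus.

\begin{Lemma}\label{tori}
In each of the cases \textup{(a)--(c)} there is a $k_0$ such that, for all multiples $k$ of $k_0$, every loop in $\LL_k$ has Chern number divisible by $N$.
\end{Lemma}

\begin{proof}
We may assume $\phi(x)=x$. Evaluation at a point gives an exact sequence
\[
\pi_2(M)\to\pi_1(\LL_k,x)\to\Fix(\phi_*^k)\to1,
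\]
where $\phi_*$ acts on $\pi_1(M,x)$. In case (a), $\phi_*$ is the identity. In case (b), ascending chains of subgroups stabilize. So in both cases there is a $k_1$ with $\Fix(\phi_*^k)=\Fix(\phi_*^{k_1})$ for all multiples $k$ of $k_1$. A loop in $\LL_k$ then differs by a sphere from the $(k/k_1)$-fold iterate of a loop in $\LL_{k_1}$. Take $k_0=Nk_1$.

In case (c), the class $c_1(\det)\bmod N$ vanishes on the fiber. By the Wang sequence it comes from some $\alpha\in H^1(M;\Z/N)$. Its pullback to $M_{\phi^k}$ comes from $\sum_{j<k}(\phi^*)^j\alpha$. This sum vanishes when $k$ is a multiple of $N$ times the order of $\phi^*$ on the finite group $H^1(M;\Z/N)$.
\end{proof}

Let $Y$ be the set of points that occur as flat sections in some $\LL_k$. In case (a) their orbits are contractible. We shall prove that $Y$ is infinite, so \emph{we assume from now on that $Y$ is finite}. After replacing $\phi$ by an iterate, we may assume that:
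\begin{itemize}
\item $k_0=1$ in Lemma~\ref{tori};
\item $Y$ is the set of flat sections in $\LL_k$ for every $k$;
\item for $y\in Y$, no eigenvalue of $d\phi_y$ is a root of unity other than $1$.
\end{itemize}
Nearby fixed points lie in the same component of the space of sections. Hence each $y\in Y$ is an isolated fixed point of every iterate.

Trivialize $\det$ along $x$, and transport this trivialization to each $y\in Y$ along a path in $\LL_1$. Let $\Delta(y)$ be the resulting mean index. A \emph{framing} for $f=\phi^k$ is obtained by iterating these trivializations and twisting each one by a multiple of $N$. The mean index of $y$ for $f$ can thus be made any element of $k\Delta(y)+2N\Z$. A framing for $f$ induces one for $f^p$. By Lemma~\ref{tori},
\begin{equation}\label{div}
\text{\emph{a path in $\LL_k$ between points of $Y$ has relative Chern number in $N\Z$.}}
\end{equation}
Choose a generic section of $\det\to M_f$ that is non-zero near $Y$ and induces the framing there. Let $\mathcal D$ be its zero set.

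\subsection{Floer--Novikov Cohomology}
Fix a compatible almost complex structure $J$ on the fibers of $M_\phi$, and let $f=\phi^k$. We use three domains:
\begin{itemize}
\item the cylinder $Z=\R\times S^1$, with the flat bundle $\R\times M_f$;
\item its $p$-fold cover $Z_p$;
\item the $p$-legged pants $\Sigma$, a cyclic $p$-fold cover of $Z$ with one ramification point $o$, over $(0,1/2)$. It has $p$ inputs with monodromy $f$ and one output with monodromy $f^p$.
\end{itemize}
The group $G=\Z/p$ acts on $Z_p$, on $\Sigma$, and on the pulled-back bundles.

A \emph{solution} is a finite-energy section $u$ satisfying Floer's equation, with ends in $\LL_k$ or $\LL_{pk}$. The almost complex structures are generic and $C^\infty$-close to $J$. The Hamiltonian terms are $C^\infty$-small, with curvature supported on a region of bounded area. On the ends they come from one perturbation of $f$ near $Y$ which is non-degenerate, together with its $p$-th iterate, in these components.

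We use the standard transversality, compactness, gluing and orientation theorems for monotone manifolds, in the parametrized form of \cite{SZ,Sh,SW}; see also \cite{MS}. In particular, sphere bubbling has codimension at least two unless marked points collide.

Join the ends of a solution $u$ to the nearby flat sections by thin annuli. Define its \emph{area} and its \emph{Chern number} by
\[
E(u)=\int u^*\Omega,\qquad m(u)=u\cdot\mathcal D .
\]
Both are additive under gluing. The area differs from the energy by an amount that tends uniformly to zero with the perturbation. We count every solution with the weight $\pm T^{E(u)}z^{m(u)}$.

Call a solution \emph{local} if it stays in a fixed small tubular neighborhood, disjoint from $\mathcal D$, of one flat section $y\in Y$. A local solution has $E=m=0$.

\begin{Lemma}\label{gap}
Given $f$ and $p$, there is an $\epsilon_0>0$ such that, for sufficiently small perturbations, every non-local solution has $E\geq\epsilon_0$.
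\end{Lemma}

\begin{proof}
Suppose that the energies and the perturbations tend to zero. By the mean value inequality, the covariant derivatives tend to zero uniformly. So on each circle in an end, and on the compact core of $\Sigma$, the solution is close to a flat section. The points of $Y$ are isolated fixed points of $f$ and $f^p$. By connectedness the solution stays near one of them.
\end{proof}

We obtain a $\Z$-graded complex $CF(f)$ of finitely generated free $\Lambda[z^{\pm1}]$-modules. Lemma~\ref{gap} also applies to continuation maps, so its homotopy type is independent of the small perturbation. A change of framing only multiplies generators by powers of $z$. Write $HF(f;\Lambda_L)$ for the cohomology of $CF(f)/T^L$.

Represent classes in $H^*(M)$ by Morse cocycles. Counting cylinders with $u(0,0)$ constrained by $a$ gives a chain map $\Phi_a$. These maps make $HF(f;\Lambda_L)$ a module over the quantum cohomology $H^*(M)[q]$.

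The local solutions near $y$ compute the local Floer cohomology $HF^{\loc}(f,y)$. We use two facts from \cite{GG1}; see also \cite{Sh} for coefficients in $\F_p$.
\begin{itemize}
\item If the mean index of $y$ has absolute value at most $\epsilon$, then $HF^{\loc}(f,y)$ is supported in degrees $[-\epsilon,2n+\epsilon]$.
\item If no eigenvalue of $d\phi_y$ other than $1$ is a $k$-th root of unity, then $HF^{\loc}(\phi^k,y)\cong HF^{\loc}(\phi,y)$ up to a shift of degree.
\end{itemize}
Therefore
\[
d=\sum_{y\in Y}\dim HF^{\loc}(\phi^k,y)
\]
does not depend on $k$. It is bounded independently of $p$, by the number of generators of one perturbation of $\phi$. By universal coefficients, $HF^{\loc}(\phi^k,x)\neq0$.

By homological perturbation, $CF(f)$ is homotopy equivalent to a free complex of rank $d$ whose differential is divisible by $T^{\epsilon_0}$. We call it the \emph{minimal model}. We say that $f$ is \emph{$L$-perfect} if this differential vanishes modulo $T^L$. Equivalently, $HF^0(f;\Lambda_L)\oplus HF^1(f;\Lambda_L)$ has length $dL$. Every iterate of $\phi$ is $L$-perfect for some $L>0$.

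\subsection{Equivariant operations}
In this subsection all complexes are reduced modulo a fixed power of $T$.

\subsubsection{The equivariant product}
Fix a $G$-invariant Morse--Smale pair on $S^\infty$ with $p$ critical points of each index. Let the almost complex structure on $Z_p$ depend equivariantly on a point of $S^\infty$. Let $\widetilde C$ be the product of copies of $CF(f^p)$ indexed by the critical points and shifted by their indices. Its differential counts pairs formed by a gradient line in $S^\infty$ and a solution for the almost complex structures along that line. Then $\widetilde C$ is a complex of free $\F_p[G]$-modules, quasi-isomorphic to $CF(f^p)$.

Let
\[
K=C^*(G;\widetilde C)=\widetilde C[[\hbar]]\langle\vartheta\rangle,\qquad |\hbar|=2,\quad|\vartheta|=1,
\]
be its group cochain complex for the two-periodic resolution. The inclusion $\widetilde C^G\to K$ is a quasi-isomorphism, so $H(K)$ is the equivariant Floer cohomology of \cite{SZ}.

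On $\Sigma$, let the data depend equivariantly on a gradient half-line running along the output end. Keep them fixed far out on the inputs. Near $o$, take a fixed generic almost complex structure and no Hamiltonian term. For $\gamma\in H^{\mathrm{ev}}(M)$, counting solutions with $u(o)$ constrained by $\gamma$ gives an equivariant chain map
\[
\mathcal P_\gamma\colon CF(f)^{\otimes p}\to\widetilde C .
\]
For a homogeneous cocycle $v$, set
\[
P(v,\gamma)=[\mathcal P_\gamma(v^{\otimes p})]\in H(K)[\hbar^{-1}],\qquad P(v)=P(v,1),
\]
and extend $\F_p[q]$-linearly in $\gamma$. By the usual properties of the quasi-Frobenius map $v\mapsto v^{\otimes p}$ \cite[Section~3]{SZ}, this depends only on the class of $v$ and is additive in $v$. Also $P(\lambda v,\gamma)=\lambda^pP(v,\gamma)$ for homogeneous scalars $\lambda$.

We use the local product-isomorphism of Shelukhin and Zhao; see also \cite{Sh}.

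\begin{Theorem}[\cite{SZ}]\label{localiso}
Let $y$ be an isolated fixed point of $f$ and of $f^p$, and let $\bar v_i$ be a homogeneous basis of $HF^{\loc}(f,y)$. Define $P$ using only the local solutions near $y$. Then the classes $P(\bar v_i)$ and $\vartheta P(\bar v_i)$ form an $\F_p[\hbar^{\pm1}]$-basis of the local equivariant Floer cohomology of $f^p$ at $y$ with $\hbar$ inverted.
\end{Theorem}

\subsubsection{Steenrod operations and the connection}

\begin{Proposition}\label{ops}
There are $\Lambda[[\hbar]]$-linear chain maps $\nabla$ and $Q_a$ on $K$, where $a\in H^*(M)$ has positive even degree. They have degrees $2$ and $p|a|$, they commute with $\vartheta$ on cohomology, and they satisfy:
\begin{itemize}
\item[(i)] $Q_a$ and $\nabla-\hbar\delta$ are $z$-linear and count non-local solutions on $Z_p$;
\item[(ii)] $Q_aP(v,\gamma)=P(\Phi_av,\gamma)$;
\item[(iii)] $\nabla P(v,\gamma)=P(v,c_1*\gamma)$ for $\gamma\in H^{\mathrm{ev}}(M)$.
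\end{itemize}
\end{Proposition}

\begin{proof}
Count solutions on $Z_p$ that are constrained by $a$ at all $p$ points over $(0,0)$. This gives an equivariant chain map on $\widetilde C$, and hence a map $Q_a$ on $K$. Local solutions do not contribute, because the constraint can be chosen to miss $Y$. On $\Sigma$, impose the same constraint at the $p$ points over $(s,0)$, and let $s$ run through $\R$. This gives an equivariant homotopy between $Q_a\mathcal P_\gamma$ and $\mathcal P_\gamma\Phi_a^{\otimes p}$, which proves (ii).

\emph{Operations attached to cells.} Let $S$ be $Z_p$ or $\Sigma$. Cut off the output end along a circle, and close each input end with a formal disc. The result $\widehat S$ is a closed disc on which $G$ acts by rotations. Choose a $G$-invariant cell decomposition whose one-skeleton is a compact subset of $S$. The boundary circle is to consist of $p$ vertices $V_j$ and $p$ edges $I_j$. For $Z_p$ we use a single two-cell. For $\Sigma$ we require $o$ to be a vertex.

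Consider the moduli spaces defining $\mathcal P_\gamma$ if $S=\Sigma$. If $S=Z_p$, consider those defining the differential of $\widetilde C$, without dividing by translations. To each cell $e$ we attach an operation $O_e$ of degree $2-\dim e$, plus $|\gamma|$ in the case of $\Sigma$.
\begin{itemize}
\item If $\dim e\leq1$ and $e\neq o$, count solutions with an additional marked point in $e$ that is mapped to $\mathcal D$.
\item If $e=o$, count solutions with a three-pointed sphere attached at $o$. The sphere may be constant, and its two free points are constrained by $\mathcal D$ and by $\gamma$. This operation is equivariantly homotopic to $\mathcal P_{c_1*\gamma}$.
\item If $\dim e=2$, count rigid solutions, with multiplicity equal to the algebraic number of points of $e$ mapped to $\mathcal D$. An input $z^my$ contributes $m$ such points in its formal disc.
\end{itemize}
For the last rule we take the tensor power over $\Lambda$, so that each input has its own exponent of $z$.

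We claim that $[\partial,O_e]=O_{\partial e}$, with the Koszul sign convention. For $\dim e\leq1$, look at the ends of the one-dimensional moduli spaces. Either the solution breaks, or the marked point reaches $\partial e$. When it reaches $o$, it collides with the constraint $\gamma$. The limits are then the configurations counted by $O_o$, as in \cite{SW}.

For $\dim e=2$, follow the multiplicity along a one-dimensional moduli space. It jumps exactly when an intersection with $\mathcal D$ crosses $\partial e$, and these jumps are counted by $O_{\partial e}$. It is continuous under breaking at an input, because the intersections on the cylinder that breaks off are added to the exponent of that input. It is continuous under breaking at the output, which takes place outside $\widehat S$. This proves the claim. Thus $e\mapsto O_e$ is an equivariant chain map from the cellular complex of $\widehat S$ to the complex of operations.

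\emph{The connection.} Let $\Theta$ be the sum of the two-cells, and let $g$ generate $G$, with $gV_j=V_{j+1}$. Then
\[
(g-1)V_0=\partial I_0,\qquad \sum_jg^jI_0=\partial\Theta,\qquad (g-1)\Theta=0 .
\]
So, for suitable signs of $\vartheta$ and $\hbar$,
\[
\kappa=V_0+I_0\vartheta+\Theta\hbar
\]
is a cocycle in $C^*(G;C_{-*}(\widehat S))$. For $S=Z_p$, define $\nabla$ as the cup product with $O_\kappa$. The rigid parametrized solutions on $Z_p$ are the stationary ones, so $O_\Theta=\delta$. Local solutions miss $\mathcal D$. This proves (i).

Now let $S=\Sigma$. Since $\widehat S$ is contractible, the augmentation identifies $H^*(G;C_{-*}(\widehat S))$ with $H^*(G;\F_p)$. Both $\kappa$ and the invariant vertex $o$ map to $1$, so they are cohomologous. Applied to $v^{\otimes p}$, the vertex $o$ gives $P(v,c_1*\gamma)$. Next move the boundary circle to infinity along the output end. On the subcomplex spanned by $V_j$, $I_j$ and $\Theta$, this gives an equivariant homotopy from the operations on $\Sigma$ to the operations on $Z_p$ composed with $\mathcal P_\gamma$. Hence $\kappa$ gives $\nabla P(v,\gamma)$. This proves (iii).
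\end{proof}

\section{Proof of the Main Result}

\subsection{Ball-Crossing Energy}
Choose a compact tubular neighborhood $U$ of $x$ in $M_\phi$ that contains no other complete orbit of the suspension flow. We also write $U$ for its lifts. The next lemma is the ball-crossing theorem of \cite{GG2}. We include the short proof, in the form used in \cite{CGG}.

\begin{Lemma}\label{cross}
There is a $c>0$, independent of $k$ and $p$, with the following property. For $f=\phi^k$ and sufficiently small perturbations, every solution on $Z$ with $E<c$ and with one end in $U$ stays in $U$.
\end{Lemma}

\begin{proof}
Otherwise there are solutions $u_i$, for some iterates $k_i$, that have an end in $U$ and leave $U$, while their energies and perturbations tend to zero. Starting from that end, let $s_i$ be the first value at which $u_i(s_i,\cdot)$ meets $\partial U$. Apply the mean value inequality on discs of a fixed radius. It shows that these loops solve the equation of the suspension flow up to a uniformly vanishing error. Centered at the points of contact, they subconverge to a complete orbit in $U$ that meets $\partial U$. This contradicts the choice of $U$.
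\end{proof}

Choose the Morse function on $M$ so that all constraints of positive degree miss $U$. A solution contained in $U$ has $E=m=0$. Hence
\begin{equation}\label{split}
HF(f;\Lambda_c)=\bigl(HF^{\loc}(f,x)\otimes\Lambda_c[z^{\pm1}]\bigr)\oplus V',
\end{equation}
and every $\Phi_a$ with $|a|>0$ kills the first summand and has image in $V'$.

\subsection{Iterates with vanishing differential}
Let $R=\Lambda((z^{-1}))$ be the ring of series in $z$ with exponents bounded above. Setting $\hbar=1$ turns the homogeneous coefficients of $K[\hbar^{-1}]$ into elements of $R$, modulo the chosen power of $T$.

\begin{Proposition}\label{smith}
Suppose that $f$ is $L$-perfect.
\begin{itemize}
\item[(i)] The iterate $f^p$ is $pL$-perfect.
\item[(ii)] The module $H(K/T^L)$ is free of rank $2d$ over $\Lambda_L[z^{\pm1}][[\hbar]]$. It has a basis in the degrees of the groups $HF^{\loc}(f^p,y)$ and those degrees plus one. In this basis, $Q_a$ involves only powers of $z^N$, and $\nabla-\hbar\delta$ is divisible by a positive power of $T$.
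\item[(iii)] If $v_1,\dots,v_d$ is the basis of the minimal model of $CF(f)$, then the classes $P(v_i)$, $\vartheta P(v_i)$ form a basis of $H(K/T^L)[\hbar^{-1}]$.
\end{itemize}
\end{Proposition}

\begin{proof}
Work modulo $T^{pL}$. Let $K_0$ be the complex of free graded $\F_p[\hbar]$-modules defined by the local solutions. It is bounded below. So it retracts onto a minimal free complex whose basis is a basis of $H(K_0/\hbar)$. The complex $K_0/\hbar$ is the cone of $1-g$ on a complex computing $\bigoplus_yHF^{\loc}(f^p,y)$. Hence this basis has at most $2d$ elements, in the degrees listed in (ii). By Theorem~\ref{localiso}, $H(K_0)[\hbar^{-1}]$ has rank $2d$. So the minimal complex has rank $2d$ and zero differential.

By Lemma~\ref{gap} and homological perturbation, $K$ is homotopy equivalent to a free complex $K'$ on the same basis. By \eqref{div}, the equivalences involve only powers of $z^N$. Modulo $T^{\epsilon_0}$ they do not involve $z$. With Proposition~\ref{ops}(i), this gives (ii) once we show that $K'$ has zero differential.

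Let $v$ be one of the $v_i$. Over $\Lambda$ we have $\partial v=T^Lv'$ with $\partial v'=0$. Consider the abstract two-term complex spanned by $v$ and $v'$. Its $p$-th tensor power is a sum of pieces $B_0,\dots,B_p$, according to the number of factors $v'$. For $0<j<p$ the $G$-module $B_j$ is free, so it has no cohomology in positive degrees. Starting from $\xi_0=\hbar^pv^{\otimes p}$, we can therefore solve successively for $\xi_j\in C^{2p-j}(G;B_j)$ such that
\[
\xi=\xi_0+T^L\xi_1+\dots+T^{(p-1)L}\xi_{p-1}
\]
is a cocycle modulo $T^{pL}$.

Apply $\mathcal P_1$ to the cocycles $\xi$ and $\vartheta\xi$. We obtain $2d$ cocycles in $K'$. By Theorem~\ref{localiso}, their matrix at $\hbar=1$ is congruent to an invertible constant matrix modulo a positive power of $T$. Hence they form a basis of $K'[\hbar^{-1}]$, and the differential of $K'$ vanishes. This proves (ii), and reduction modulo $T^L$ proves (iii).

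Finally, $H^0(K/\hbar)\oplus H^1(K/\hbar)$ has length $2dpL$. The exact sequence of the cone of $1-g$ shows that $HF^0(f^p;\Lambda_{pL})\oplus HF^1(f^p;\Lambda_{pL})$ has length at least $dpL$. Since the minimal model has rank $d$, this gives (i).
\end{proof}

\subsection{An algebraic obstruction}
For $0\leq r\leq1$ and $h\in R$, let $\nu_r(h)$ be the infimum of $E-rm$ over the monomials $T^Ez^m$ that occur in $h$. For $r>0$ this is a Gauss valuation. Since $\nu_0=\lim_{r\to0}\nu_r$, the function $\nu_0$ is a valuation too. Extend $\nu_r$ to the fraction field of $R$, and let $\mathcal O_r$ be its valuation ring. For a vector or a matrix, $\nu_r$ denotes the minimum over the entries. It is a concave function of $r$ when the entries lie in $R$. Note that
\[
\nu_r(\delta h)\geq\nu_r(h),\qquad \nu_r(q)=N(1-r)\geq0 .
\]
We write $\deg_z$ for the largest exponent of $z$.

\begin{Proposition}\label{alg}
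Fix $N\geq2$ and positive constants $C$, $D_0$, $c$. For every sufficiently large prime $p$ and every monic $F\in\F_p[q][X]$, there is an $L\geq pc$ for which the following data do not exist. The data are square matrices $\Gamma$, $A$ of size $D\leq D_0$, a column $w$ and a row $w^*$, all over $R$. With $\nabla=\delta+\Gamma$ and $\psi=\nabla^p-\nabla$, they satisfy:
\begin{itemize}
\item[(A1)] $\deg_z\Gamma\leq C$ and $\nu_0(\Gamma)>0$;
\item[(A2)] $A$ involves only powers of $z^N$, and $\deg_zA\leq p(N-1)+C$;
\item[(A3)] $F(\psi)\equiv0$, $[\nabla,A]\equiv0$ and $A^2\equiv q^p$ modulo $T^L$;
\item[(A4)] $\nu_0(w^*w)=0$, while $Aw\equiv0$ and $w^*A\equiv0$ modulo $T^{pc}$.
\end{itemize}
\end{Proposition}

\begin{proof}
Suppose not. Then there is a sequence $p\to\infty$, each $p$ having a polynomial $F$ for which such data exist with arbitrarily large $L$.

Since $\delta^p=\delta$, the operator $\psi$ is $R$-linear. The errors in (A3) have $z$-degree bounded independently of $L$. By choosing $L$ large for each $p$, we make their valuations $\nu_r$ as large as we wish, uniformly in $r$. We call such terms \emph{negligible}. After passing to a subsequence, $D$ is constant.

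\emph{Step 1: singular values.} Put $A$ in Smith normal form for $\nu_r$. That is, choose bases $e_i$ and $e_i'$ of $\mathcal O_r^D$ with $Ae_i=\alpha_ie_i'$. Write $\nu_r(\alpha_i)=pN\beta_i(r)$, where $\beta_1\leq\dots\leq\beta_D$. Then
\[
\sigma_j(r):=\beta_1(r)+\dots+\beta_j(r)=\frac{\nu_r(\wedge^jA)}{pN}
\]
is concave. By (A3), $q^{-p}A^2$ is the identity up to a negligible term. Comparing $A^{-1}$ with $q^{-p}A$ gives
\begin{equation}\label{sym}
\beta_i(r)+\beta_{D+1-i}(r)=1-r .
\end{equation}
In particular $\sigma_j\leq j/2$. Also $\beta_i(0)\geq0$.

Take $r=0$ and write $w=\sum w_ie_i$. For some $i$, both $w_i$ and $w^*e_i$ are units. The condition on $Aw$ gives $\nu_0(\alpha_i)\geq pc$. The element $w^*Ae_i'=\alpha_i^{-1}w^*A^2e_i$ has valuation $pN-\nu_0(\alpha_i)$, and by (A4) this is at least $pc$. Therefore
\begin{equation}\label{middle}
c/N\leq\beta_i(0)\leq1-c/N\quad\text{for some } i .
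\end{equation}
We shall contradict this as $p\to\infty$.

\emph{Step 2: powers of the connection.} We claim that
\begin{equation}\label{power}
\nu_r(\nabla^iy)\geq\nu_r(y)-DC\qquad\text{for all } y\in R^D,\ i\geq0,\ r\in[0,1].
\end{equation}
This is a bound of Dwork--Robba type; compare \cite{DR,Ke}.

Fix $r$. The coefficients of $F$ and the entries of $F(\psi)$ lie in $\mathcal O_r$. Since $F$ is monic, the powers of $\psi$ are bounded. Every power of $\nabla$ is an $\F_p$-combination of the operators $\psi^i\nabla^j$ with $j<p$. So the powers of $\nabla$ are bounded, although not yet uniformly in $p$.

For $y\neq0$, take the first linear relation
\[
\nabla^ty=\sum_{i<t}c_i\nabla^iy,\qquad t\leq D,
\]
over the fraction field. We show that all $c_i$ lie in $\mathcal O_r$. Otherwise $\mu=\max_i\bigl(-\nu_r(c_i)/(t-i)\bigr)$ is positive. On the span of the $\nabla^iy$, use the equivalent valuation
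\[
\nu'\Bigl(\sum_{i<t} h_i\nabla^iy\Bigr)=\min_i\,\bigl(\nu_r(h_i)-i\mu\bigr).
\]
In this basis $\nabla=\delta+S$, where $S$ is the companion matrix. The operator $\delta$ does not lower $\nu'$. The matrix $S$ lowers $\nu'$ by at most $\mu$, and by its Newton polygon it has an eigenvalue of valuation $-\mu$. Thus $S^i$ lowers the valuation of some vector by $i\mu$, while $\nabla^i-S^i$ lowers valuations by at most $(i-1)\mu$. This contradicts boundedness.

Hence the $\mathcal O_r$-span of $y,\dots,\nabla^{t-1}y$ is $\nabla$-invariant. By (A1), one application of $\nabla$ lowers $\nu_r$ by at most $C$. This proves \eqref{power}.

By the binomial form of the Leibniz rule, a bound such as \eqref{power} passes to the dual connection with the same constant. It passes to tensor products with the sum of the constants. It therefore holds on $\mathcal E=\operatorname{End}(\wedge^jR^D)$ and on its dual, with the constant $C_1=2D^2C$.

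\emph{Step 3: only exponents divisible by $p$ matter.} Let $s=\wedge^jA\in\mathcal E$, so that $\nabla s$ is negligible. Apply $1-\delta^{p-1}$ to each entry of $s$, and call the result $s^\flat$. This retains exactly the monomials whose $z$-exponent is divisible by $p$. By (A2), these exponents are divisible by $pN$. Writing $\rho$ for the rank of $\mathcal E$, we claim that
\begin{equation}\label{res}
\nu_r(s)\leq\nu_r(s^\flat)\leq\nu_r(s)+\rho C_1 .
\end{equation}

The first inequality is clear. Let $\eta_1,\dots,\eta_\rho$ be the coordinate functionals on $\mathcal E$. Let $B$ be the matrix with rows $(1-\nabla^{p-1})\eta_i$. We have
\[
\delta^{p-1}\langle\eta_i,s\rangle-\langle\nabla^{p-1}\eta_i,s\rangle
=\sum_{t=0}^{p-2}\delta^{p-2-t}\langle\nabla^t\eta_i,\nabla s\rangle .
\]
So $s^\flat-Bs$ is negligible. By Step~2, $\nu_r(B)\geq-C_1$. By (A1), $B$ is the identity modulo a positive power of $T$. Thus $\det B$ contains the monomial $1$, and $\nu_r(\det B)\leq0$ for every $r$. Cramer's rule gives $\nu_r(B^{-1})\geq-\rho C_1$. Hence $\nu_r(Bs)\leq\nu_r(s)+\rho C_1$. Since $\nu_r(s)\leq pNj/2$, the negligible term does not affect this bound, and \eqref{res} follows.

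\emph{Step 4: the limit.} By (A2), the slopes of $\sigma_j$ are at least
\begin{equation}\label{slope}
-j\Bigl(1-\frac1N+\frac C{pN}\Bigr).
\end{equation}
For large $p$, the functions $\sigma_j(r)+jr$ are therefore non-decreasing. They are also uniformly bounded. Pass to a subsequence along which all $\sigma_j$ converge pointwise on $[0,1]$. From now on, $\sigma_j$ and $\beta_j$ denote the limits.

By \eqref{res}, $\sigma_j$ is also the limit of the concave functions $\nu_r(s^\flat)/pN$. These have integer slopes on $(0,1)$. The slopes of convergent concave functions converge wherever the limit is differentiable. So $\sigma_j$ has integer slopes. They are bounded below, so $\sigma_j$ is affine on an interval $(1-\epsilon,1)$.

By \eqref{slope}, the slopes of $\sigma_1$ exceed $-1$. Being integers, they are non-negative. Since $\sigma_1(r)\geq-r$, we conclude that $\sigma_1\geq0$ on $(0,1)$. With \eqref{sym}, this gives
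\[
0\leq\beta_j(r)\leq1-r\qquad(0<r<1).
\]
Near $r=1$ each $\beta_j$ is affine with integer slope, so it equals $0$ or $1-r$ there. By \eqref{sym}, the first case occurs exactly for $j\leq D/2$, and $D$ is even.

Thus $\sigma_{D/2}$ vanishes on an interval. By concavity, $\sigma_{D/2}\leq0$ on $(0,1)$. By \eqref{slope}, also $\sigma_{D/2}(0)\leq0$. Hence $\beta_j(0)=0$ for $j\leq D/2$, and $\beta_j(0)=1$ for $j>D/2$. This contradicts \eqref{middle}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We continue to assume that $Y$ is finite, and we construct the data excluded by Proposition~\ref{alg}.

\emph{Choice of constants.} Take $c$ from Lemma~\ref{cross} and put $C=n+2$. Let $D_0$ be a bound for $2^{l+1}d$ that is independent of $p$. Fix a prime $p$ large enough for Proposition~\ref{alg}. On $H^{\mathrm{ev}}(M;\F_p)[q]$ consider the quantum connection
\[
\nabla_M=\delta+c_1*{} .
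\]
Its $p$-curvature $\psi_M=\nabla_M^p-\nabla_M$ is $\F_p[q]$-linear. Let $F$ be its characteristic polynomial, and take $L$ from Proposition~\ref{alg}.

\emph{Choice of the iterate.} Put $k_*=(2Np)^{\#Y}$. Choose $L_0>0$ such that $\phi^{k'}$ is $L_0$-perfect for all $k'\leq k_*$. Choose $j$ with $p^jL_0\geq L$. By Dirichlet's theorem, there is a $k'\leq k_*$ such that $k'p^j\Delta(y)$ lies within $1/p$ of $2N\Z$ for all $y\in Y$. Set $f=\phi^{k'p^j}$. By Proposition~\ref{smith}(i), $f$ is $L$-perfect. Choose its framing so that all mean indices of $f$ have absolute value at most $1/p$. Those of $f^p$ then have absolute value at most $1$.

\emph{Degree bounds.} The basis of Proposition~\ref{smith}(ii) lies in degrees $[-1,2n+2]$. The matrices of $\nabla-\hbar\delta$ and $Q_a$ are homogeneous and contain no negative powers of $\hbar$. Hence
\begin{equation}\label{deg}
\deg_z(\nabla-\hbar\delta)\leq C,\qquad \deg_zQ_a\leq p|a|/2+C .
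\end{equation}
Now set $\hbar=1$. Then $H(K/T^L)$ becomes a free $R/T^L$-module $W$ of rank $2d$.

\emph{Relations.} By Proposition~\ref{smith}(iii), an $R$-linear identity between operators commuting with $\vartheta$ can be checked on the classes $P(v)$. Proposition~\ref{ops}(iii) and the Leibniz rule give
\[
\nabla P(v,\gamma)=P(v,\nabla_M\gamma)\qquad\text{for all }\gamma\in H^{\mathrm{ev}}(M)[q].
\]
So $F(\psi)P(v)=P(v,F(\psi_M)1)=0$, and $F(\psi)=0$ on $W$. Next,
\[
\nabla Q_aP(v)=P(\Phi_av,c_1)=Q_a\nabla P(v),
\]
so the $R$-linear operator $[\nabla,Q_a]$ vanishes. Finally, $Q_aP(v)=P(\Phi_av)$ and $P(qv)=q^pP(v)$. Hence the $Q_a$ commute with each other, and \eqref{Q} gives
\[
\sum_iQ_{a_i}Q_{b_i}=q^p .
\]

Let $\varepsilon_i$ and $\iota_i$ be exterior multiplication and contraction by the $i$-th basis vector on $\wedge^*\F_p^l$. On $W\otimes\wedge^*\F_p^l$ take the connection $\nabla\otimes1$ and the Koszul operator
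\[
A=\sum_i\bigl(Q_{a_i}\otimes\varepsilon_i+Q_{b_i}\otimes\iota_i\bigr).
\]
Then $A^2=q^p$. Write these operators in the basis of Proposition~\ref{smith}(ii), and lift their matrices to $R$ using only exponents of $T$ below $L$. Conditions (A1) and (A2) follow from Proposition~\ref{smith}(ii), from \eqref{deg}, and from $|a_i|,|b_i|\leq2N-2$. We have just proved (A3).

\emph{The hyperbolic point.} The module $V=HF(f;\Lambda_L)$ is free, and $V/T^c=HF(f;\Lambda_c)$. By \eqref{split} and $HF^{\loc}(f,x)\neq0$, there are a homogeneous $v\in V$ and a functional $v^*$ such that
\[
v^*v\equiv1,\qquad\Phi_av\equiv0,\qquad v^*\Phi_a\equiv0\pmod{T^c}
\]
whenever $|a|>0$. In the basis $P(v_i)$, $\vartheta P(v_i)$, the matrix of $Q_a$ consists of two copies of the matrix of $\Phi_a$, with every entry raised to the $p$-th power. Raise the coordinates of $v$ and $v^*$ to the $p$-th power, and place them in the first copy. Tensor the results with $1\in\wedge^0\F_p^l$ and with its dual functional. After changing basis and lifting to $R$, we obtain $w$ and $w^*$ satisfying (A4).

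This contradicts Proposition~\ref{alg}. Hence $Y$ is infinite. \qed

\subsection{Proofs of Propositions~\ref{anyfield} and~\ref{sharp}}\label{props}

\begin{proof}[Proof of Proposition~\ref{anyfield}]
We follow \cite{GG2,Ba1}, but apply the quantum relation on the chain level. Work over the given field, and suppose that $Y$ is finite. Take the trivializations from cappings, and do not perturb $\phi$ near $x$. Fix $0<\epsilon<c$. There are arbitrarily large $k$ for which $f=\phi^k$ has a framing with all mean indices of absolute value less than $\epsilon$.

The augmented action of a lifted capped orbit is its action minus half its mean index. It is independent of the capping and homogeneous under iteration, and a change of lift alters it by a period of the flux \cite{Ba1}. Hence every solution on $Z$ satisfies
\[
|E(u)-m(u)-k\eta(u)|<\epsilon .
\]
Here $\eta(u)$ is a difference of augmented actions for $\phi$. It lies in a finite union of cosets of the discrete period group, and this set does not depend on $k$.

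For the solutions counted by operations of degree between $0$ and $2N$, the number $m(u)\in N\Z$ is bounded independently of $k$. If moreover $E(u)\leq N$ and $k$ is large, then $\eta(u)=0$. So no such solution has area in $[c,N-c]$.

By \eqref{Q},
\[
\sum_i\Phi_{a_i}\Phi_{b_i}-q=\partial H+H\partial,
\]
where the usual homotopy $H$, of degree $2N-1$, counts cylinders, possibly with a sphere attached. Every matrix entry of $\Phi_{a_i}$, $\Phi_{b_i}$, $\partial$ or $H$ with an end at $x$ is divisible by $T^c$. For the first two this follows from Lemma~\ref{cross}, since the constraints miss $U$. For the last two it follows from the same lemma, since they have odd degree and $x$ is the only orbit in $U$.

Compare the coefficients of $T^Nz^N$ in the $(x,x)$ entries. We find two configurations whose areas are at least $c$ and add up to $N$. Neither contains a non-constant sphere, and both have area in $[c,N-c]$. This is a contradiction.
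\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\mathbb T$ be an elliptic curve. Choose sections $s_0,\dots,s_n$ of a line bundle of degree three on $\mathbb T$ whose zeros are simple and pairwise distinct. Put
\[
M=\Bigl\{(\tau,[\zeta])\in\mathbb T\times\CP^n:\ \sum_is_i(\tau)\zeta_i^2=0\Bigr\},
\]
with the restriction of a product K\"ahler form.

The $\zeta$-derivatives of the equation all vanish only where $s_i(\tau)=0$ and $[\zeta]$ is the $i$-th coordinate point, for some $i$. There the $\tau$-derivative is non-zero, so $M$ is smooth. These $3(n+1)$ points are the critical points of the projection $\pi\colon M\to\mathbb T$. They are non-degenerate, because locally $s_i(\tau)=-\sum_{j\neq i}s_j(\tau)\zeta_j^2$.

The fibers of $\pi$ are quadrics of dimension at least two, so $M$ is covered by lines. By the Lefschetz hyperplane theorem, $\pi_2(M)=\Z$ is generated by a line. By adjunction, its Chern number is $n-1$. Hence $M$ is strictly monotone with $N=n-1$.

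Choose a holomorphic one-form $\theta+i\theta'$ on $\mathbb T$ such that $\theta$ is injective on $H_1(\mathbb T;\Z)$. Let $X$ be the symplectic vector field dual to $\pi^*\theta$. By the Cauchy--Riemann equations, $X$ is, up to sign, the metric dual of $\pi^*\theta'$. So $X$ is locally the gradient of a Morse function. Its zeros are the critical points of $\pi$, and they are hyperbolic.

Along a non-constant closed orbit, the integral of $\pi^*\theta$ would vanish and the integral of $\pi^*\theta'$ would not. The first condition makes the projected orbit null-homologous in $\mathbb T$, which contradicts the second. So the zeros of $X$ are the only periodic points of its time-one map.
\end{proof}

\end{document}
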